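\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsthm,amsmath,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\frI}{\mathrm{I}}
\newcommand{\teta}{\widetilde{\eta}}
\DeclareMathOperator{\pow}{pow}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\skel}{skel}

\begin{document}

\title{\bfseries Short proofs of the limit theorems for\\ Poisson-Laguerre tessellations}
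\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gusakova and in Wolde-L\"ubke showed that the skeletons of Poisson-Laguerre tessellations in $\RR^d$, and of their duals, converge in two situations: when the height densities converge to another density, and when they concentrate at a point. In the second situation the limits are the Poisson-Voronoi and Poisson-Delaunay tessellations. We give short proofs of both theorems. All point processes are constructed from a single Poisson process, and the tessellations are compared through the sets of points of minimal power. No stabilization estimates and no integral geometry are needed. The argument also weakens the moment assumption in the first theorem and gives almost sure convergence in the second.

\medskip
\noindent\textbf{Keywords}. Almost sure convergence; coupling; Poisson-Delaunay tessellation; Poisson-Laguerre tessellation; Poisson-Voronoi tessellation; random closed sets; skeleton\\
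\textbf{MSC}. Primary 60D05; 60G55; Secondary 60B10
\end{abstract}

\section{Introduction}

A tessellation divides $\RR^d$ into convex polytopes, and its skeleton is the closed set that remains when their interiors are removed. Many random tessellations of stochastic geometry are built from a Poisson point process \cite[Chapter 10]{SW}, and one expects their skeletons to depend continuously on the intensity measure of that process. For Poisson-Laguerre tessellations and their duals, Gusakova and in Wolde-L\"ubke made this precise in two limit theorems \cite[Theorems 3.3 and 3.6]{GW26}. The purpose of this article is to prove both by elementary means.

\paragraph{The model.}
Let $A\subset\RR^d\times\RR$ be countable. Assigning every $w\in\RR^d$ to those $(v,h)\in A$ which minimize the power $\|w-v\|^2+h$ produces the Laguerre diagram $\cL(A)$. Its dual $\cL^*(A)$ consists of the simplices spanned by the spatial coordinates of $d+1$ points whose cells meet. If $A=\eta_f$ is a Poisson process with intensity measure $f(h)\dd v\dd h$, one obtains the Poisson-Laguerre tessellations of \cite{GW24}, which include the $\beta$-, $\beta'$- and Gaussian models of \cite{GKT1,GKT2}. If $A=\eta^\gamma$ is a homogeneous Poisson process of intensity $\gamma$ in $\RR^d\times\{0\}$, one obtains the Poisson-Voronoi and Poisson-Delaunay tessellations.

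\paragraph{Convergence of random tessellations.}
Limit results connecting Laguerre and Poisson-Voronoi tessellations appear in the work of Lautensack and Zuyev \cite{LZ}. On the level of skeletons, Gusakova, Kabluchko and Th\"ale obtained the Gaussian-Delaunay tessellation as a limit of rescaled $\beta$- and $\beta'$-Delaunay tessellations \cite{GKT2}. They also coupled sections of high-dimensional Poisson-Voronoi tessellations with the Gaussian-Voronoi tessellation, so that the two agree in a given ball with probability tending to one \cite[Theorem 6.1]{GKT24}.

General criteria were then found in \cite{GW26}. The proofs given there, the only ones we know of, combine stabilization bounds for paraboloid growth and hull processes with maximal couplings on slowly growing windows. The Poisson-Voronoi limit further requires the multivariate Mecke formula, a change of variables of Blaschke-Petkantschin type, a limit theorem for random points in a ball and a comparison of face lattices.

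\paragraph{Main results.}
We recover both theorems of \cite{GW26}, each in a slightly stronger form.

\smallskip
\textbf{Convergence to a density:} If $f_n\to f$ in a weighted $L^1$ sense, then $\eta_{f_n}$ and $\eta_f$ can be coupled so that, in any fixed ball, the Laguerre skeletons coincide and the dual skeletons coincide with probability tending to one (Theorem \ref{thm:A}). The weight has order $|h|^{d/2}$, whereas \cite{GW26} assumes a bounded moment of order $d/2+\delta$.

\smallskip
\textbf{Convergence to a point mass:} If $\int_0^xf_n(h)\dd h\to\gamma$ for all $x>0$, then $\eta_{f_n}$ and $\eta^\gamma$ can be coupled so that almost surely the dual skeletons eventually coincide in every ball and the Laguerre skeletons converge (Theorem \ref{thm:B}).

\smallskip
\textbf{Method:} Two observations drive the proofs. First, the Laguerre skeleton is the set of locations at which the point of minimal power is not unique. Second, suppose that the finitely many cells of the limit which meet a ball are also cells of the $n$-th tessellation. Then they cover the ball and leave no room for other cells. Consequently the cells of the $n$-th tessellation never have to be controlled uniformly in $n$, which is the task of the stabilization bounds in \cite{GW26}.

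Several ingredients are borrowed. The two couplings are the standard ones, by thinning and by quantiles. The region $K$ in Section \ref{sec:A} also occurs in the proof of \cite[Lemma 4.3]{GW26}, and the picture of $\eta_{f_n}$ as a slightly lifted copy of $\eta^\gamma$ is that of \cite[Remark 3.7]{GW26}. Persistence of generic Delaunay simplices and continuity of Voronoi cells under perturbation are well known; see Boissonnat, Dyer and Ghosh \cite{BDG} and Reem \cite{Reem}. The pathwise approach of Section \ref{sec:B} is closest to that of D'Achille, Curien, Enriquez, Lyons and \"Unel \cite[Theorem 2.3]{IPVT} for ideal Poisson-Voronoi tessellations. No result of these papers is used in the proofs. Apart from basic properties of Poisson processes, we rely only on the fact that the diagrams in question are tessellations (Proposition \ref{prop:exist}), which the statements themselves presuppose.

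\paragraph{Structure of the paper.}
Section \ref{sec:prelim} fixes the setting and Section \ref{sec:results} contains the two theorems. Four short lemmas are stated in Section \ref{sec:tech}. The theorems are proved in Sections \ref{sec:A} and \ref{sec:B}, and the lemmas in Section \ref{sec:lemmas}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Frequently used notation}

Throughout, $d\ge2$. We write $B_r$ for the closed ball of radius $r$ about the origin of $\RR^d$ and $\kappa_d=\pi^{d/2}/\Gamma(\frac d2+1)$ for the volume of $B_1$. The symbols $\inter$, $\bd$, $\conv$ and $\#$ stand for interior, boundary, convex hull and cardinality. For a closed set $Z$, the set of points at distance less than $\varepsilon$ from $Z$ is $Z^{\varepsilon-}$. Simple point processes are treated as random sets. For $\alpha\ge1$ and measurable $f\ge0$ we put
\[
(\frI^\alpha f)(t):=\frac1{\Gamma(\alpha)}\int_{-\infty}^t(t-h)^{\alpha-1}f(h)\dd h .
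\]

\subsection{Random Laguerre tessellations}

\paragraph{Tessellations.}
A \emph{tessellation} $T$ is a family of convex polytopes, called cells, such that the cells cover $\RR^d$, their interiors are non-empty and pairwise disjoint, and every bounded set meets only finitely many of them. Its \emph{skeleton} is the closed set $\skel(T):=\bigcup_{c\in T}\bd c$.

\paragraph{Laguerre diagrams and their duals.}
For $w\in\RR^d$ and $x=(v,h)\in\RR^d\times\RR$ let $\pow(w,x):=\|w-v\|^2+h$. For a countable set $A\subset\RR^d\times\RR$ define the set of minimizers
\[
M(w,A):=\{x\in A\colon \pow(w,x)\le\pow(w,x')\text{ for all }x'\in A\}.
\]
The \emph{Laguerre diagram} $\cL(A)$ consists of those sets $C(x,A):=\{w\colon x\in M(w,A)\}$, $x\in A$, which have interior points. The \emph{dual diagram} $\cL^*(A)$ consists of the sets $S=\conv(v_0,\dots,v_d)$, where $(v_0,h_0),\dots,(v_d,h_d)$ are distinct points of $M(z,A)$ for some $z\in\RR^d$. We call $z$ the \emph{centre} of $S$. The skeletons of $\cL(A)$ and $\cL^*(A)$ are denoted by $\sL(A)$ and $\sL^*(A)$.

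\paragraph{Poisson models.}
Let $E$ be an interval of the form $[a,\infty)$, $(-\infty,b)$ or $\RR$. Let $f\ge0$ vanish outside $E$, be integrable on compact subsets of $E$, and not vanish almost everywhere. Following \cite[Definition 3.4]{GW24}, $f$ is \emph{admissible on $E$} if $(\frI^{\frac d2+1}f)(t)<\infty$ for all $t\in E$ and, in the case $E=(-\infty,b)$, there is $\theta>0$ with
\begin{equation}\label{eq:adm}
(\frI^{\frac d2+1}f)(b-1/k)\ge k^{\theta}\qquad\text{for all large }k\in\NN.
\end{equation}
For $E=[a,\infty)$ admissibility is automatic. We write $\eta_f$ for a Poisson process in $\RR^d\times E$ with intensity measure $f(h)\dd v\dd h$, and $\eta^\gamma$ for a homogeneous Poisson process in $\RR^d\times\{0\}$ with intensity $\gamma>0$.

\begin{proposition}[{\cite[Theorem 3.3]{GW24}, \cite[Section 10.2]{SW}}]\label{prop:exist}
Let $\eta=\eta_f$ with $f$ admissible, or $\eta=\eta^\gamma$. Almost surely $\cL(\eta)$ is a tessellation and $\cL^*(\eta)$ is a tessellation into $d$-simplices. Almost surely no $d+2$ points of $\eta^\gamma$ lie on a common sphere in $\RR^d$.
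\end{proposition}

Distinct points of $\eta$ almost surely have distinct spatial coordinates. Since the vertices of a $d$-simplex are affinely independent, every cell of $\cL^*(\eta)$ then has exactly one centre.

\section{Limit theorems for random Laguerre tessellations}\label{sec:results}

\subsection{Convergence of random closed sets}

Let $Z_n$ and $Z$ be random closed sets on one probability space. As in \cite[Definition 3.1]{GW26}, $Z_n$ converges to $Z$ \emph{locally with high probability} if $\PP(Z_n\cap B_R\ne Z\cap B_R)\to0$ for every $R>0$. It converges \emph{in probability} if for all $R,\varepsilon>0$
\[
\PP\big(Z_n\cap B_R\subset Z^{\varepsilon-}\text{ and }Z\cap B_R\subset Z_n^{\varepsilon-}\big)\to1 .
\]
The first mode clearly implies the second, and the second implies weak convergence with respect to the Fell topology \cite[Corollary 1.7.29]{Mol}. Hence the theorems below also contain the weak limit theorems \cite[Theorems 3.5 and 3.8]{GW26}.

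\subsection{Convergence to a Poisson-Laguerre tessellation}

Let $f_n$ be admissible on $E_n$, let $f$ be admissible on $E$, and put $b:=\sup E\in(-\infty,\infty]$. Up to a normalization of $f$ that we do not need, the hypothesis of \cite[Theorem 3.3]{GW26} reads as follows.
\begin{itemize}
\item[(C1)] $E_n\uparrow E$; for every $x\in E$ we have $\int_{-\infty}^x|f_n(h)-f(h)|\dd h\to0$; and there are $x_0\in\RR$ and $\delta>0$ with $m:=\sup_n\int_{-\infty}^{x_0}|h|^{d/2+\delta}f_n(h)\dd h<\infty$.
\end{itemize}
Our proof only uses the following consequence of it (see Lemma \ref{lem:C1}).
\begin{itemize}
\item[(C1$'$)] For every $t<b$ we have $\int_{-\infty}^t(1+|h|)^{d/2}|f_n(h)-f(h)|\dd h\to0$.
\end{itemize}

\begin{theorem}\label{thm:A}
Assume \textup{(C1)}, or only \textup{(C1$'$)}. Then one can construct $\teta\overset{d}{=}\eta_f$ and $\teta_n\overset{d}{=}\eta_{f_n}$, $n\in\NN$, on one probability space so that
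\begin{itemize}
\item[(i)] $\sL(\teta_n)\to\sL(\teta)$ locally with high probability;
\item[(ii)] $\sL^*(\teta_n)\to\sL^*(\teta)$ locally with high probability.
\end{itemize}
\end{theorem}

\begin{remark}
The argument in \cite[Section 5]{GW26} uses that $\int_{-\infty}^k|f_n-f|\dd h\to0$ for every $k\in\NN$. For $b<\infty$ this does not follow from (C1), as is shown by $f(h)=(1-h)^{-\beta}$ on $E=(-\infty,1)$ with $\beta>\frac d2+1$ and $f_n=(1+1/n)f$. Our proof includes this case, because Lemma \ref{lem:top} allows us to work strictly below the height $b$.
\end{remark}

\subsection{Convergence to the Poisson-Voronoi tessellation}

Now let each $f_n$ be admissible on $[0,\infty)$. The hypothesis of \cite[Theorem 3.6]{GW26} is the following.
\begin{itemize}
\item[(C2)] There is $\gamma\in(0,\infty)$ such that $(\frI^1f_n)(x)\to\gamma$ for every $x>0$.
\end{itemize}

\begin{theorem}\label{thm:B}
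Assume \textup{(C2)}. Then one can construct $\teta^\gamma\overset{d}{=}\eta^\gamma$ and $\teta_n\overset{d}{=}\eta_{f_n}$, $n\in\NN$, on one probability space so that almost surely, for all $R,\varepsilon>0$ and all sufficiently large $n$,
\begin{itemize}
\item[(i)] $\sL^*(\teta_n)\cap B_R=\sL^*(\teta^\gamma)\cap B_R$;
\item[(ii)] $\sL(\teta_n)\cap B_R\subset\sL(\teta^\gamma)^{\varepsilon-}$ and $\sL(\teta^\gamma)\cap B_R\subset\sL(\teta_n)^{\varepsilon-}$.
\end{itemize}
In particular, $\sL^*(\teta_n)\to\sL^*(\teta^\gamma)$ locally with high probability and $\sL(\teta_n)\to\sL(\teta^\gamma)$ in probability.
\end{theorem}

\begin{remark}
The $\beta$-model has a density $f_\beta$ on $[0,\infty)$ with
\[
(\frI^1f_\beta)(x)=\frac{\Gamma(\frac d2+\beta+2)}{\pi^{d/2+1}\Gamma(\beta+2)}\,x^{\beta+1},\qquad\beta>-1.
\]
As noted in \cite[Section 3.5]{GW26}, (C2) holds along every sequence $\beta_n\to-1$, with $\gamma=\pi^{-d/2-1}\Gamma(\frac d2+1)$. Along such a sequence, the convergence of the $\beta$-Voronoi and $\beta$-Delaunay tessellations to their classical counterparts can therefore be realized almost surely.
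\end{remark}

\section{Technical preparations}\label{sec:tech}

The first two lemmas are the deterministic observations mentioned in the introduction.

\begin{lemma}\label{lem:room}
Let $T$ and $T'$ be tessellations. If every cell of $T$ that meets $B_R$ is a cell of $T'$, then $\skel(T)\cap B_R=\skel(T')\cap B_R$.
\end{lemma}

\begin{lemma}\label{lem:ties}
Let $\cL(A)$ be a tessellation and $w\in\RR^d$. Then $M(w,A)\ne\varnothing$, and the following are equivalent:
\textup{(a)} $w\in\sL(A)$; \textup{(b)} $w$ lies in two different cells of $\cL(A)$; \textup{(c)} $\#M(w,A)\ge2$.
\end{lemma}

The other two are needed only for Theorem \ref{thm:A}.

\begin{lemma}\label{lem:top}
Let $f$ be admissible on $E$ and $r>0$. Then almost surely
\[
\sup_{w\in B_r}\,\min_{x\in\eta_f}\pow(w,x)<\sup E.
\]
\end{lemma}

\begin{lemma}\label{lem:C1}
Condition \textup{(C1)} implies \textup{(C1$'$)}.
\end{lemma}

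\section{Proof of Theorem \ref{thm:A}}\label{sec:A}

\textbf{Construction of the point processes:} Let $\xi$ be a Poisson process in $\RR^d\times\RR\times(0,\infty)$ whose intensity measure is Lebesgue measure, and put
\[
\teta:=\{(v,h)\colon(v,h,u)\in\xi,\ u\le f(h)\},\qquad
\teta_n:=\{(v,h)\colon(v,h,u)\in\xi,\ u\le f_n(h)\}.
\]
By the restriction and mapping theorems \cite[Chapter 5]{LP}, these processes have the required laws. For $r>0$ and $t<b$ let
\[
K:=\{(v,h)\colon h\le t,\ \|v\|\le r+\sqrt{t-h}\}.
\]
If $\teta_n\cap K\neq\teta\cap K$, then $\xi$ has a point $(v,h,u)$ with $(v,h)\in K$ and with $u$ between $f(h)$ and $f_n(h)$. Bounding the probability of this by the mean number of such points gives
\begin{equation}\label{eq:tv}
\PP(\teta_n\cap K\ne\teta\cap K)\le\kappa_d\int_{-\infty}^t\big(r+\sqrt{t-h}\big)^d\,|f_n(h)-f(h)|\dd h .
\end{equation}
For fixed $r$ and $t$, the weight in this integral is at most a constant multiple of $(1+|h|)^{d/2}$. So the right-hand side tends to $0$ by (C1$'$), which holds in either case by Lemma \ref{lem:C1}.

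\medskip
\noindent\textbf{Comparison of the tessellations:} Fix $R>0$ and let $r\ge R$. Let $\varrho$ be the largest norm of the centre of a cell of $\cL^*(\teta)$ that meets $B_R$. There are finitely many such cells, so $\varrho<\infty$ almost surely. Further, let
\[
\tau_r:=\sup_{w\in B_r}\,\min_{x\in\teta}\pow(w,x).
\]
Neither $\varrho$ nor $\tau_r$ depends on $n$.

Suppose that $\varrho\le r$, $\tau_r\le t$ and $\teta_n\cap K=\teta\cap K$, and let $w\in B_r$. Every $x$ with $\pow(w,x)\le t$ lies in $K$. Hence $\teta_n$ and $\teta$ have the same points of power at most $t$ at $w$, and there is at least one such point because $\tau_r\le t$. It follows that
\begin{equation}\label{eq:same}
M(w,\teta_n)=M(w,\teta)\qquad\text{for all }w\in B_r .
\end{equation}
By Lemma \ref{lem:ties}, this gives $\sL(\teta_n)\cap B_R=\sL(\teta)\cap B_R$. Moreover, each cell of $\cL^*(\teta)$ meeting $B_R$ has its centre in $B_r$, so by \eqref{eq:same} it is a cell of $\cL^*(\teta_n)$. Lemma \ref{lem:room} now gives $\sL^*(\teta_n)\cap B_R=\sL^*(\teta)\cap B_R$.

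\medskip
\noindent\textbf{Passing to the limit:} Let $D_n$ be the event that the Laguerre skeletons or the dual skeletons of $\teta_n$ and $\teta$ differ in $B_R$. The two previous steps show that
\[
\limsup_{n\to\infty}\PP(D_n)\le\PP(\varrho>r)+\PP(\tau_r>t)\qquad\text{for all }r\ge R,\ t<b.
\]
As $t\uparrow b$ the last term vanishes by Lemma \ref{lem:top}. Letting $r\to\infty$ afterwards yields $\PP(D_n)\to0$, which proves (i) and (ii).\qed

\section{Proof of Theorem \ref{thm:B}}\label{sec:B}

\textbf{Construction of the point processes:} Put $F_n:=\frI^1f_n$, and for $u>0$ define
\[
G_n(u):=\inf\{x\ge0\colon F_n(x)\ge u\},\qquad
G(u):=\begin{cases}0,&u\le\gamma,\\ \infty,&u>\gamma,\end{cases}
\]
where $\inf\varnothing=\infty$. Since $F_n$ is continuous and non-decreasing, we have for $x\ge0$
\begin{equation}\label{eq:quantile}
G_n(u)\le x\quad\Longleftrightarrow\quad u\le F_n(x).
\end{equation}
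Thus $G_n$ maps Lebesgue measure on $\{G_n<\infty\}$ to $f_n(h)\dd h$. Moreover, \eqref{eq:quantile} and (C2) give $G_n(u)\to G(u)$ in $[0,\infty]$ for every $u\ne\gamma$.

Let $\xi=\{(v_i,u_i)\colon i\in\NN\}$ be a Poisson process in $\RR^d\times(0,\infty)$ whose intensity measure is Lebesgue measure. By the restriction and mapping theorems,
\[
\teta_n:=\{(v_i,G_n(u_i))\colon G_n(u_i)<\infty\},\qquad\teta^\gamma:=\{(v_i,0)\colon u_i\le\gamma\}
\]
have the required laws. Almost surely $\xi$ has finitely many points in every bounded set, the $v_i$ are distinct, no $u_i$ equals $\gamma$, and Proposition \ref{prop:exist} applies to $\teta^\gamma$ and to all $\teta_n$. We fix such a realization, so the rest of the argument is deterministic. Write
\[
p_n(w,i):=\|w-v_i\|^2+G_n(u_i),\qquad p(w,i):=\|w-v_i\|^2+G(u_i).
\]
Let $M_n(w)$ and $M(w)$ be the sets of indices minimizing $p_n(w,\cdot)$ and $p(w,\cdot)$. They label the non-empty sets $M(w,\teta_n)$ and $M(w,\teta^\gamma)$.

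\medskip
\noindent\textbf{The minimizers:} The key step is the following upper semicontinuity property:
\begin{equation}\label{eq:key}
\text{if }w_n\to w,\text{ then }M_n(w_n)\subset M(w)\text{ for all large }n .
\end{equation}
Note first that $p_n(w_n,i)\to p(w,i)$ in $[0,\infty]$ for each $i$. Choose $j\in M(w)$ and put $t:=p(w,j)+1$. For large $n$ we have $p_n(w_n,j)\le t$, $\|w_n-w\|\le1$ and $F_n(t)\le\gamma+1$. For such $n$, every $i\in M_n(w_n)$ satisfies $\|w_n-v_i\|^2\le t$ and $G_n(u_i)\le t$. By \eqref{eq:quantile} it therefore belongs to
\[
Q:=\{i\colon\|v_i-w\|\le\sqrt t+1,\ u_i\le\gamma+1\},
\]
a finite set which does not depend on $n$. Each $i\in Q\setminus M(w)$ has $p(w,i)>p(w,j)$, and hence $p_n(w_n,i)>p_n(w_n,j)$ for large $n$. This proves \eqref{eq:key}.

\medskip
\noindent\textbf{The dual tessellations:} Let $S$ be a cell of $\cL^*(\teta^\gamma)$ with centre $z$. As no $d+2$ points of $\teta^\gamma$ lie on a sphere, $M(z)$ consists of exactly the $d+1$ indices of the vertices of $S$. Fix $j\in M(z)$. For large $n$ the heights $G_n(u_i)$, $i\in M(z)$, are finite, and $p_n(y,\cdot)$ is constant on $M(z)$ if and only if
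\[
2\langle y,v_i-v_j\rangle=\|v_i\|^2-\|v_j\|^2+G_n(u_i)-G_n(u_j),\qquad i\in M(z)\setminus\{j\}.
\]
The matrix of this linear system is invertible and does not depend on $n$, and the heights in it tend to $0$. Its solution $y=z_n$ therefore converges to the solution for zero heights, which is $z$.

By \eqref{eq:key} we have $\varnothing\ne M_n(z_n)\subset M(z)$ for large $n$. Since $p_n(z_n,\cdot)$ is constant on $M(z)$, this forces $M_n(z_n)=M(z)$, so $S$ is a cell of $\cL^*(\teta_n)$ for large $n$. Only finitely many cells $S$ meet $B_R$, and (i) follows from Lemma \ref{lem:room}.

\medskip
\noindent\textbf{The Laguerre tessellations:} Suppose that the first inclusion in (ii) fails for infinitely many $n$. Along a subsequence we then find points $w_n\in\sL(\teta_n)\cap B_R$, at distance at least $\varepsilon$ from $\sL(\teta^\gamma)$, which converge to some $w\notin\sL(\teta^\gamma)$. Set $w_n:=w$ for the remaining $n$. Lemma \ref{lem:ties} and \eqref{eq:key} give $2\le\#M_n(w_n)\le\#M(w)=1$ for large $n$ in the subsequence, a contradiction.

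For the second inclusion let $w\in\sL(\teta^\gamma)$. By Lemma \ref{lem:ties}, $w$ lies in two different cells. Choose an interior point $y$ of one and an interior point $y'$ of the other, both at distance less than $\varepsilon/2$ from $w$. Then $M(y)=\{i\}$ and $M(y')=\{i'\}$ with $i\ne i'$. By \eqref{eq:key}, also $M_n(y)=\{i\}$ and $M_n(y')=\{i'\}$ for large $n$. The cell of $\cL(\teta_n)$ containing $y$ thus does not contain $y'$, and the segment from $y$ to $y'$ meets its boundary. Hence $w\in\sL(\teta_n)^{(\varepsilon/2)-}$ for large $n$. Applying this to the points of a finite $\varepsilon/2$-net of the compact set $\sL(\teta^\gamma)\cap B_R$ completes the proof of (ii).

Finally, if almost surely only finitely many events of a sequence occur, then their probabilities tend to $0$. This gives the last assertion of the theorem.\qed

\section{Proofs of technical lemmas}\label{sec:lemmas}

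\paragraph{Proof of Lemma \ref{lem:room}:}
Every cell is the closure of its interior, so an interior point of one cell lies in no other cell of the same tessellation. Consequently, a point of a cell $c$ belongs to the skeleton if and only if it belongs to $\bd c$. Given $w\in B_R$, choose $c\in T$ containing $w$. Then $c\in T'$, and both $w\in\skel(T)$ and $w\in\skel(T')$ are equivalent to $w\in\bd c$.\qed

\paragraph{Proof of Lemma \ref{lem:ties}:}
The point $w$ lies in some cell $C(x,A)$, so $x\in M(w,A)$. If $w$ lies on the boundary of a cell, then it is a limit of points from the finitely many other cells near $w$, and hence belongs to one of them. Thus (a) implies (b), and clearly (b) implies (c). If (a) fails, then $w\in\inter C(x,A)$. For any $x'\in M(w,A)$, the affine function $\pow(\cdot,x')-\pow(\cdot,x)$ is then non-negative near $w$ and zero at $w$. It must vanish identically, so $x'=x$ and (c) fails.\qed

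\paragraph{Proof of Lemma \ref{lem:top}:}
Let $\psi(w):=\min_{x\in\eta_f}\pow(w,x)$. Finitely many cells cover $B_r$, so on $B_r$ the function $\psi$ is a minimum of finitely many smooth functions. It is therefore Lipschitz there, with some random constant $L<\infty$. This settles the case $\sup E=\infty$.

Let $E=(-\infty,b)$. For fixed $w$ and $t<b$, the mean number of points $x\in\eta_f$ with $\pow(w,x)\le t$ is
\[
\kappa_d\int_{-\infty}^t(t-h)^{d/2}f(h)\dd h=\pi^{d/2}(\frI^{\frac d2+1}f)(t).
\]
By \eqref{eq:adm} we obtain $\PP(\psi(w)>b-1/k)\le\exp(-k^\theta)$ for large $k$. Choose a $k^{-2}$-net $N_k$ of $B_r$ with $O(k^{2d})$ points. Since $\sum_kk^{2d}\exp(-k^\theta)<\infty$, the Borel-Cantelli lemma shows that almost surely $\psi\le b-1/k$ on $N_k$ for all large $k$. Taking in addition $k>L$ gives $\sup_{B_r}\psi\le b-k^{-1}+Lk^{-2}<b$.\qed

\paragraph{Proof of Lemma \ref{lem:C1}:}
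Given $t<b$, choose $x\in E$ with $x\ge t$, and let $\ell\ge\max(1,|t|,|x_0|)$. Splitting the integral at $-\ell$ gives
\[
\int_{-\infty}^t(1+|h|)^{d/2}|f_n-f|\dd h\le(1+\ell)^{d/2}\int_{-\infty}^x|f_n-f|\dd h+2^{d/2}m\ell^{-\delta}+\int_{-\infty}^{-\ell}(1+|h|)^{d/2}f\dd h .
\]
The first term on the right tends to $0$ as $n\to\infty$. The other two do not depend on $n$ and tend to $0$ as $\ell\to\infty$, the last one because $(\frI^{\frac d2+1}f)(x)<\infty$.\qed

\end{document}
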